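\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib,paralist}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\overline{\ell}}

\title{When and How Fast Informativeness Is Learned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An observer watches agents act in sequence and wants to know whether their private signals are informative or pure noise. Huang (2024) gave one tail condition under which he learns and another under which he does not. We give a necessary and sufficient condition, for bounded as well as unbounded signals, and we determine the speed of learning. When a single dissent cannot move beliefs too far, we find the exact asymptotics of the logarithm of the observer's error probability; in the Gaussian case the error is a stretched exponential. The characterization uses a density bound whose constant is optimal: at that constant, two models with identical tails can have opposite outcomes.
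\end{abstract}

\maketitle

\section{Introduction}

A long line of people making the same choice looks like evidence that they know something. Yet investors, consumers or voters who react to pure noise also imitate one another. A regulator who sees only their choices faces two questions. Can he tell the two situations apart? If so, how long must he wait?

\citet{huang} poses the first question in the sequential model of \citet{banerjee}, \citet*{bhw} and \citet{ss}. All agents draw signals from one source, which is either informative about a binary state or independent of it. For symmetric and unbounded signals that satisfy a density bound, her main theorem says that the observer learns which is the case if the noise has \emph{fatter tails} than the informative signals, and fails to learn if it has \emph{thinner tails}.

These two conditions are far apart. Let $L(x)$ and $R(x)$ compare the probability that noise exceeds strength $x$, to the left and to the right, with the same probability for an informative signal in the matching state. Fatter tails require both ratios to stay away from zero. Thinner tails force one of them to be $O(\ee^{-x})$. Huang settles the range in between for Gaussian signals, and lists bounded signals and the speed of learning as open problems.

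Our first result (Theorem~\ref{thm:when}) closes the gap. Under her assumptions, the observer learns if and only if
\[
\int_0^\infty L(x)\,dx=\int_0^\infty R(x)\,dx=\infty .
\]
Symmetry is not needed. The same test applies to bounded signals, with the added requirement that no information cascade can start. Thus the observer can detect noise whose tails are negligible relative to the informative ones, and he can do so even when signals are too weak to reveal the state.

Our second result (Theorem~\ref{thm:speed}) makes the characterization quantitative. Let $\ee^{-\Lambda(t)}$ be the probability, under noise, of the likelier of the two unanimous histories of length $t$. We express $\Lambda$ in terms of the signal distributions and show that the observer's smallest error probability after $t$ actions is
\[
\exp\bigl(-(1+o(1))\Lambda(t)\bigr).
\]
This requires that a single dissent cannot move beliefs too far, which is true of the usual signal families and cannot be dropped. Learning is always slower than exponential. For example, take Gaussian informative signals with variance $\sigma^2$ and Gaussian noise with variance $\tau^2>\sigma^2$. Then the error is $\exp(-t^{1-\sigma^2/\tau^2+o(1)})$.

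The mechanism behind both results is that every signal can be measured by the length of the herd that it is able to overturn. The observer learns when, under noise, this length has infinite mean in both directions. Truncating the length at $t$ gives the rate $\Lambda(t)$. An informative source produces few switches between actions, and the most likely way for noise to produce few switches is a single long herd.

One would like a criterion that needs no density bound. We prove necessary conditions and sufficient conditions of this kind, and they contain Huang's theorem. But an exact criterion in terms of tails does not exist. Her bound asks that the limit superior of a density be less than one. When it equals one, two models that agree outside a bounded interval can have opposite outcomes (Theorem~\ref{thm:sharp}).

\subsection*{Related Literature}
The model and the link between learning and perpetual disagreement are due to \citet{huang}. We also use two ideas from her proofs: the eventual monotonicity of belief updating, and a comparison of a sum with an integral that she applies to Gaussian signals of equal variance.

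\citet*{hmt} and \citet{rv} approximate the public belief along a herd by a differential equation. Our function $T$ below is the time variable of essentially that equation. The former show that the number of switches has an exponential tail, and bound the time to learn by noting that few switches force a long run. The latter characterize efficient learning by an integral condition. Both papers concern learning about the state from a source known to be informative.

Under noise, our agents behave as misspecified learners. \citet{arieli} and \citet{chen} study how misperceived tails decide whether a herd survives, with sharp thresholds for power-law tails of private beliefs. For bounded signals, conditions that exclude cascades are given by \citet{hh} and by \citet*{sst}, from whom we take the link between log-concavity and monotone updating. Our error bound is an instance of the principle of a single big jump for heavy-tailed sums \citep*[see][]{fkz}, proved here directly for dependent run lengths.

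\section{Model}

A state $\theta\in\{\fg,\fb\}$ is drawn uniformly. Independently, the source is informative ($\omega=1$) with probability $\gamma\in(0,1)$ and uninformative ($\omega=0$) otherwise. Given $(\omega,\theta)$, the signals $s_1,s_2,\dots$ are i.i.d., with law $\mu_\theta$ if $\omega=1$ and law $\mu_0$ if $\omega=0$. Agent $t$ sees $s_t$ and $H_t=(a_1,\dots,a_{t-1})$, and picks $a_t\in\{\fg,\fb\}$ to maximize the probability that $a_t=\theta$. We write $\Prob_0$, $\Prob_1$ and $\Prob_{1,\theta}$ for the conditional laws. We fix any pure equilibrium, so ties may be broken in any way.

\subsection*{Information Structure}
The laws $\mu_\fg\neq\mu_\fb$ are mutually absolutely continuous, and $\mu_0$ is absolutely continuous with respect to them. The noise may therefore have a smaller support. The private log-likelihood ratio (LLR) is $\ell=\log(d\mu_\fg/d\mu_\fb)(s)$. Its CDFs under the three laws are $F_\fg$, $F_\fb$ and $F_0$, and $dF_\fg(x)=\ee^x\,dF_\fb(x)$. Let $\lo<0<\hi$ be the endpoints, possibly infinite, of the support of $F_\fb$. Signals are \emph{unbounded} if both are infinite.

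Let $\Delta=F_\fb-F_\fg$. This function is positive on $(\lo,\hi)$, nondecreasing to the left of zero and nonincreasing to the right. We call the informative source \emph{regular}, with constant $\rho<1$, if $\Delta$ is $\rho$-Lipschitz on $(-\infty,x_-]$ and on $[x_+,\infty)$ for some $\lo<x_-<0<x_+<\hi$.

\citet{huang} assumes unbounded signals, continuous CDFs, the symmetry $F_\fg(x)+F_\fb(-x)=1$, and a differentiable left tail of $F_\fb$ whose density satisfies $\limsup_{x\to\infty}f_\fb(-x)<1$. Since $d\Delta=(1-\ee^x)\,dF_\fb$, all her sources are regular.

\subsection*{Agents' Behavior}
Define the public LLR by $r_t=\log(\Prob_1[\theta=\fg\mid H_t]/\Prob_1[\theta=\fb\mid H_t])$. The following is Lemma~1 of \citet{huang}.

\begin{lemma}\label{lem:action}
Almost surely, $a_t=\fg$ if $r_t+\ell_t>0$ and $a_t=\fb$ if $r_t+\ell_t<0$.
\end{lemma}

Both actions have positive $\Prob_1$-probability when $r_t$ lies in $X=(-\hi,-\lo)$. The informative source is \emph{cascade-free} if $r_t\in X$ for all $t$, $\Prob_1$-almost surely. This is automatic for unbounded signals.

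\subsection*{The Observer}
The observer's belief is $q_t=\Prob[\omega=1\mid H_t]$. \emph{Asymptotic learning of informativeness}, or \emph{learning} for short, means that $q_t\to\omega$ almost surely. His smallest probability of guessing $\omega$ wrongly after $t$ actions is
\[
e_t=\E[\min\{q_{t+1},1-q_{t+1}\}].
\]

\section{Cumulative Tail Thickness}

For $x\geq0$, let
\[
L(x)=\frac{F_0(-x)}{F_\fb(-x)},\qquad R(x)=\frac{1-F_0(x)}{1-F_\fg(x)},
\]
with $0/0=0$. We say that the noise has \emph{cumulatively fatter tails} if
\begin{equation}\label{eq:test}
\int_0^\infty L(x)\,dx=\infty\quad\text{and}\quad\int_0^\infty R(x)\,dx=\infty .
\end{equation}
Fatter tails in Huang's sense mean that $L$ and $R$ are eventually bounded away from zero, which implies \eqref{eq:test}. Thinner tails mean that $F_0(-x)/F_\fg(-x)$ or $(1-F_0(x))/(1-F_\fb(x))$ is eventually bounded. Then $L$ or $R$ is $O(\ee^{-x})$, and \eqref{eq:test} fails.

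To interpret \eqref{eq:test}, define
\[
T(r)=\left|\int_0^r\frac{dy}{\Delta(-y)}\right| .
\]
An agent who follows a herd at public LLR $y$ moves that LLR by roughly $\Delta(-y)$. So $T(r)$ approximates the time that a herd needs to reach $r$, and a signal $\ell$ can overturn opposing herds of length up to about $T(-\ell)$. We have $(1-\ee^{-y})F_\fb(-y)\le\Delta(-y)\le F_\fb(-y)$ for $y>0$, and $\Delta$ is bounded away from zero near the origin. Hence
\begin{equation}\label{eq:moment}
\int_0^\infty L=\infty\quad\Longleftrightarrow\quad
\E_0[T(-\ell);\,\ell<0]=\int_0^{-\lo}\frac{F_0(-y)}{\Delta(-y)}\,dy=\infty,
\end{equation}
and likewise for $R$. The speed of learning will depend on the truncated means
\[
I_\fg(t)=\E_0[\min\{T(-\ell),t\};\,\ell<0],\qquad
I_\fb(t)=\E_0[\min\{T(-\ell),t\};\,\ell>0].
\]

\begin{example}[Vanishing Tail Ratios]\label{ex:vanish}
Let the informative signals be Gaussian, and let $F_0(-x)=1-F_0(x)=x^{-p}F_\fb(-x)$ for large $x$, where $p>0$. The noise has neither fatter nor thinner tails. Its tails are cumulatively fatter exactly when $p\le1$.
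\end{example}

\begin{example}[Bounded Signals]\label{ex:bounded}
On $(-1,1)$, let $f_\fg(x)=f_\fb(-x)\propto\ee^{x/2}(1-x^2)^k$ and $f_0(x)\propto(1-x^2)^j$, where $k>0$ and $j>-1$. This source is regular and cascade-free (Appendix~\ref{app:families}). Both $L(1-\eps)$ and $R(1-\eps)$ are of order $\eps^{j-k}$, so \eqref{eq:test} holds exactly when $j\le k-1$. In particular, with bounded signals it is not enough that the ratios tend to infinity.
\end{example}

\section{Main Results}

\subsection{When the Observer Learns}

\begin{theorem}\label{thm:when}\hfill
\begin{compactenum}[(i)]
\item For a regular informative source, asymptotic learning of informativeness holds if and only if the source is cascade-free and the noise has cumulatively fatter tails.
\item For an arbitrary informative source, \eqref{eq:test} is necessary for learning, and the condition $\int_0^\infty\min\{L,1\}=\int_0^\infty\min\{R,1\}=\infty$ is sufficient.
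\end{compactenum}
\end{theorem}

Part (i) decides every instance of Huang's model. Part (ii) shows that her theorem holds without symmetry, continuity or a density bound. It also shows that \eqref{eq:test} is exact for all unbounded signals for which $L$ and $R$ have limits in $[0,\infty]$. Finally, it confirms her prediction that learning fails when informative signals are Gaussian and the noise is uniform on an interval.

Let $S$ be the number of dates with $a_t\ne a_{t+1}$. Huang's Proposition~1 identifies learning with perpetual disagreement under noise, and she conjectures that this remains true for bounded signals. It holds in general.

\begin{proposition}\label{prop:switch}
For every information structure, learning holds if and only if $\Prob_0[S=\infty]=1$.
\end{proposition}

\subsection{How Fast the Observer Learns}
In this subsection the CDFs are continuous. An action $a$ then moves the public LLR from $r\in X$ to $\phi_a(r)$, where
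\[
\phi_\fg(r)=r+\log\frac{1-F_\fg(-r)}{1-F_\fb(-r)},\qquad
\phi_\fb(r)=r+\log\frac{F_\fg(-r)}{F_\fb(-r)} .
\]
We say that \emph{updating is gradual} if both maps send $X$ into itself and, for some $C$ and all $r\in X$,
\[
T(\phi_\fg(r))\le C(1+|r|)\ \text{ if } r\le0,\qquad
T(\phi_\fb(r))\le C(1+|r|)\ \text{ if } r\ge0 .
\]
In words, a dissent against the public LLR $r$ gives the new herd a head start of $O(1+|r|)$ periods. The condition does not involve the noise. It holds for Gaussian signals, for LLRs with tails of exponential order or with power-law densities, and in Example~\ref{ex:bounded} (see Appendix~\ref{app:families}).

Define
\[
\Lambda_a(t)=-\log\Prob_0[a_1=\dots=a_t=a],\qquad \Lambda=\min\{\Lambda_\fg,\Lambda_\fb\}.
\]

\begin{theorem}\label{thm:speed}
Suppose that the CDFs are continuous, the informative source is regular with constant $\rho$, and learning holds.
\begin{compactenum}[(i)]
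\item For each action $a$, we have $\Lambda_a(t)\to\infty$, $\Lambda_a(t)=o(t)$, and
\[
(1-\rho-o(1))\,I_a(t)\le\Lambda_a(t)\le(1+o(1))\,I_a(t).
\]
\item $\Prob_1$-almost surely, the actions have a limit $a_\infty$ and
\[
\log\frac{q_t}{1-q_t}=\Lambda_{a_\infty}(t)+O(1).
\]
\item Fix a small enough $\alpha>0$. Among sets of histories of length $t$ with $\Prob_1$-probability at least $1-\alpha$, the least $\Prob_0$-probability lies between $\ee^{-\Lambda(t)}$ and $C_\alpha\ee^{-\Lambda(t)}$, for a constant $C_\alpha$.
\item If updating is gradual, then
\[
\lim_{t\to\infty}\frac{-\log e_t}{\Lambda(t)}=1 .
\]
\end{compactenum}
\end{theorem}

When the informative densities vanish at the ends of the support, $\rho$ can be taken arbitrarily small. With gradual updating we then obtain a formula in terms of primitives:
\begin{equation}\label{eq:formula}
-\log e_t\sim\min\{I_\fg(t),I_\fb(t)\}.
\end{equation}
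In Example~\ref{ex:bounded}, this is of order $t^{1-(j+1)/k}$ if $j<k-1$, and of order $\log t$ if $j=k-1$.

Since $(1-\gamma)\E_0[q_{t+1}]=\E[q_{t+1}(1-q_{t+1})]\in[e_t/2,e_t]$, part (iv) also gives the decay of the observer's average belief under noise, which Huang studies by simulation.

\subsection{Gaussian Private Signals}
Let $\Phi$ be the standard normal CDF.

\begin{corollary}\label{cor:gauss}
Let $\mu_\fg=\mathcal N(1,\sigma^2)$ and $\mu_\fb=\mathcal N(-1,\sigma^2)$.
\begin{compactenum}[(i)]
\item If $\mu_0=\mathcal N(m_0,\tau^2)$ with $\tau>\sigma$, then, with $z_t=\bigl(2\log(\sigma t/\sqrt{8\pi})\bigr)^{1/2}$,
\[
-\log e_t\sim\frac{t}{1-\sigma^2/\tau^2}\,\Phi\Bigl(-\frac{\sigma z_t+1+|m_0|}{\tau}\Bigr)=t^{1-\sigma^2/\tau^2+o(1)} .
\]
\item If $\mu_0=(\mu_\fg+\mu_\fb)/2$, then $-\log e_t\sim\sqrt{2\log t}/\sigma$.
\end{compactenum}
\end{corollary}

The noise has fatter tails in both cases. In the first the error decays faster than every power of $t$, and in the second it decays more slowly than every power.

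\section{Analysis}

\subsection{Agents' Belief Dynamics}
Bayes' rule gives, on the event $a_t=\fg$,
\begin{equation}\label{eq:overturn}
\ee^{-r_{t+1}}=\E_{1,\fg}\bigl[\ee^{-(r_t+\ell_t)}\mid H_t,\ a_t=\fg\bigr].
\end{equation}
Thus $r_{t+1}\ge0$ after $\fg$, and similarly $r_{t+1}\le0$ after $\fb$. This is the overturning principle of \citet{ss}. It implies that switches are rare under an informative source \citep[compare][Proposition~7]{hmt}.

\begin{lemma}\label{lem:rare}
There is $\kappa>0$ with the following property. After any nonempty history of positive $\Prob_1$-probability, with public LLR $r$, the conditional $\Prob_1$-probability of a further switch is at most $\min\{1-\kappa,\,2\ee^{-|r|}\}$.
\end{lemma}

\subsection{Herds under Noise}
Fix a history of positive $\Prob_1$-probability with public LLR $x_0\ge0$, and continue it by $\fg$ forever. We call this a \emph{$\fg$-herd}. Let $x_n$ be the public LLR after $n$ of the added actions. Let $u_n$ be the $\mu_0$-probability of the signals on which the next agent chooses $\fb$. Under noise the herd survives with probability $\prod_n(1-u_n)$. We state results for $\fg$-herds; relabeling the states gives those for $\fb$-herds, with $R$ in place of $L$.

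\begin{lemma}\label{lem:herd}
The following hold along every $\fg$-herd.
\begin{compactenum}[(i)]
\item If $\int_0^\infty L<\infty$, then $\sum_n u_n<\infty$.
\item If $\int_0^\infty\min\{L,1\}=\infty$, then $\sum_n u_n=\infty$.
\item If the source is regular and cascade-free, then $x_n\uparrow-\lo$ and
\begin{equation}\label{eq:clock}
1\le T(x_{n+1})-T(x_n)\le\frac1{1-\rho}+o(1).
\end{equation}
In this case $\int_0^\infty L=\infty$ implies $\sum_n u_n=\infty$.
\end{compactenum}
\end{lemma}

This lemma and Proposition~\ref{prop:switch} lead to Theorem~\ref{thm:when}.

\subsection{Proof Sketch of Theorem~\ref{thm:speed}}
A unanimous history keeps a positive probability under an informative source, so the error is at least of order $\ee^{-\Lambda(t)}$.

For the upper bound, the observer counts runs of identical actions, giving weight $1+|r|$ to a run that begins against the public LLR $r$. He declares the source informative if the total is at most a large multiple of $\Lambda(t)$. By Lemma~\ref{lem:rare}, an informative source fails this test with probability $O(\ee^{-\Lambda(t)})$.

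Noise passes only if $O(\Lambda(t))=o(t)$ runs fill $t$ periods, so long runs must fill almost all of them. A run of length $n$ costs about $\Lambda(n)$ in log-probability, and the weights ensure that head starts save little in total. As $\Lambda$ is concave, several long runs cost at least as much as a single run of the same total length.

\section{Discussion}

We now show that neither of our two side conditions can be removed.

\subsection{Regularity}

\begin{theorem}\label{thm:sharp}
There are two models, $A$ and $B$, each with unbounded signals and continuous, mutually absolutely continuous CDFs, such that:
\begin{compactenum}[(i)]
\item each of $F_\fg$, $F_\fb$ and $F_0$ is the same in the two models outside a bounded interval;
\item the tails are differentiable, with $\lim_{x\to\infty}f_\fg(x)=0$ and $\limsup_{x\to\infty}f_\fb(-x)=1$;
\item learning fails in $A$ and holds in $B$.
\end{compactenum}
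There is also a model in which \eqref{eq:test} holds and learning fails, and which satisfies all of Huang's assumptions except that $\limsup_{x\to\infty}f_\fb(-x)=1$.
\end{theorem}

When the density reaches one, a single step of the public LLR can cross almost all of the remaining tail mass, after which the herd slows down sharply. Its survival then depends on exactly where that step lands, and hence on the center of the distribution.

\subsection{Gradual Updating}

\begin{proposition}\label{prop:jump}
There is a model that satisfies all of Huang's assumptions, in which the noise has fatter tails and $\liminf_{t\to\infty}(-\log e_t)/\Lambda(t)=0$.
\end{proposition}

Here the support has long gaps. One dissent can reveal a very strong signal and start a herd that is far harder to break than a unanimous one.

\section{Conclusion}

For regular sources, the length of the herds that noise can overturn determines both whether and how fast informativeness is learned. For irregular sources there is a gap between the two conditions in Theorem~\ref{thm:when}(ii), and Theorem~\ref{thm:sharp} shows that no condition on tails alone can close it. We have kept the uniform prior on $\theta$, without which \citet{huang} shows that learning fails. We have not addressed her question about distinguishing two informative sources of different quality.

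\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs From the Main Text}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
Given $\omega=0$, the two states remain equally likely. Hence
\[
\Prob[\theta=\fg\mid H_t,s_t]-\tfrac12=\Prob[\omega=1\mid H_t,s_t]\,\bigl(\Prob_1[\theta=\fg\mid H_t,s_t]-\tfrac12\bigr).
\]
The first factor on the right is almost surely positive by absolute continuity. The second has the sign of $r_t+\ell_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:when}}

\subsubsection*{Preliminaries}
Write $\beta=-\lo$ and $C_0=1/(1-F_\fb(0))$. Along a $\fg$-herd, let $v_n$ and $w_n$ be the analogues of $u_n$ under $\mu_\fb$ and $\mu_\fg$, and put $\delta_n=v_n-w_n$. Up to null sets, the set of signals leading to $\fb$ contains $\{\ell<-x_n\}$ and is contained in $\{\ell\le-x_n\}$. The number $\delta_n$ is the $\mu_\fb$-integral of $1-\ee^\ell\ge0$ over this set. Since $x_{n+1}-x_n=\log\frac{1-w_n}{1-v_n}$,
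\begin{equation}\label{eq:step}
\delta_n\le x_{n+1}-x_n\le\frac{\delta_n}{1-v_n}\le C_0v_n .
\end{equation}
For $x_n<y<x_{n+1}$, the inclusions give
\begin{equation}\label{eq:between}
u_{n+1}\le F_0(-y)\le u_n,\qquad v_{n+1}\le F_\fb(-y)\le v_n,\qquad \delta_{n+1}\le\Delta(-y)\le\delta_n .
\end{equation}
If $x_n<y<\beta$, the next step is at least $\Delta(-y)>0$. Hence $\lim_n x_n\ge\beta$.

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Suppose that the last action is $\fg$, so that $r\ge0$. Under $\Prob_1$, the public probability of $\theta=\fb$ is a martingale, currently equal to $1/(1+\ee^r)$. A switch brings it to at least $1/2$. By the maximal inequality, a switch has probability at most $2/(1+\ee^r)\le 2\ee^{-r}$.

Fix $y\in(0,\beta)$. The next action is $\fg$ with probability at least $1/C_0$, and the public LLR is then at least $c=\min\{y,\Delta(-y)\}>0$. So no switch ever occurs with probability at least $(1-2/(1+\ee^c))/C_0>0$. The case of $\fb$ is the same.
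\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
By martingale convergence, learning holds exactly when the laws of the action sequence under $\Prob_0$ and $\Prob_1$ are mutually singular. Lemma~\ref{lem:rare} gives $\Prob_1[S\ge k]\le(1-\kappa)^k$. So the laws are singular if $\Prob_0[S=\infty]=1$.

Otherwise one of the countably many eventually constant sequences has positive $\Prob_0$-probability. By absolute continuity, each of its finite prefixes has positive $\Prob_1$-probability. By Lemma~\ref{lem:rare}, so does the whole sequence. The two laws thus share an atom.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:herd}]
(i) If $x_{n+1}<\beta$, then \eqref{eq:step} and \eqref{eq:between} give
\[
\int_{x_n}^{x_{n+1}}\frac{F_0(-y)}{\Delta(-y)}\,dy\ge u_{n+1}\frac{x_{n+1}-x_n}{\delta_n}\ge u_{n+1}.
\]
By \eqref{eq:moment}, the terms $u_n$ with $x_n<\beta$ have a finite sum. If $x_n>\beta$, then $u_n=0$. If $x_n=\beta$ and $u_n>0$, then $\delta_n>0$ and so $x_{n+1}>\beta$. Thus at most one other term is nonzero.

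(ii) The hypothesis forces $\beta=\infty$. So $x_n\to\infty$, and $v_n$ is positive and nonincreasing. If $v_{n+1}\ge v_n/2$, then
\[
\int_{x_n}^{x_{n+1}}L\le C_0v_n\cdot\frac{u_n}{v_{n+1}}\le2C_0u_n.
\]
Over the remaining indices the $v_n$ sum to at most $2$, so the corresponding intervals have total length at most $2C_0$. Hence $\int_{x_0}^\infty\min\{L,1\}\le2C_0(1+\sum_nu_n)$.

(iii) The source is cascade-free, so $x_n<\beta$ for all $n$ and $x_n\uparrow\beta$. By \eqref{eq:between},
\[
\frac{x_{n+1}-x_n}{\delta_n}\le T(x_{n+1})-T(x_n)\le\frac{x_{n+1}-x_n}{\delta_{n+1}},
\]
and the left side is at least one. Regularity excludes atoms in $(-\infty,x_-]$. Therefore $v_n\to0$, and $\delta_n=\Delta(-x_n)$ for large $n$. For such $n$,
\[
\delta_{n+1}\ge\delta_n-\rho(x_{n+1}-x_n)\ge(1-v_n-\rho)(x_{n+1}-x_n).
\]
This proves \eqref{eq:clock}. The integral of $F_0(-y)/\Delta(-y)$ over $(x_n,x_{n+1})$ is at most $u_n(T(x_{n+1})-T(x_n))=O(u_n)$. The last claim now follows from \eqref{eq:moment}.
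\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:when}]
\emph{(Sufficiency)} Under either sufficient condition, Lemma~\ref{lem:herd} shows that every herd ends $\Prob_0$-almost surely. Finite histories that are $\Prob_1$-null are also $\Prob_0$-null. So every eventually constant sequence is $\Prob_0$-null, and Proposition~\ref{prop:switch} gives learning.

\emph{(Necessity of \eqref{eq:test})} Suppose, after relabeling, that $\int L<\infty$. If $F_0(0)<1$, then along the herd from the empty history $u_n\le F_0(0)<1$ and $\sum_nu_n<\infty$. So all agents choose $\fg$ with positive $\Prob_0$-probability. If $F_0(0)=1$ and $\Prob_0[\ell<0]>0$, then $R=0$ and the same argument applies to $\fb$. In the remaining case $\ell=0$ almost surely under $\Prob_0$. Since $r_2\ne0$, all agents then copy the first. In each case learning fails by Proposition~\ref{prop:switch}.

\emph{(Necessity of no cascades)} Let the source be regular and let learning hold. Then \eqref{eq:test} holds, so $0<F_0<1$ on $(\lo,\hi)$. Both actions therefore have positive $\Prob_0$-probability whenever $r_t\in X$. If the source were not cascade-free, a history at which $r_t$ first leaves $X$ would have positive $\Prob_0$-probability. There are no atoms at $\lo$ or $\hi$, so actions are almost surely constant from then on. This contradicts Proposition~\ref{prop:switch}.
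\end{proof}

\subsection{Proof of Theorem~\ref{thm:speed}}
We assume the hypotheses of the theorem throughout. By the last proof, the source is cascade-free and every finite history has positive probability under $\Prob_0$ and $\Prob_1$. Let $\bar x_0=0,\bar x_1,\dots$ be the public LLRs along the $\fg$-herd from the empty history. Then
\begin{equation}\label{eq:Lambda}
\Lambda_\fg(t)=\sum_{n=0}^{t-1}-\log\bigl(1-F_0(-\bar x_n)\bigr).
\end{equation}
The summands are finite and decrease to zero. So $\Lambda_\fg$, interpolated linearly, is nondecreasing, concave, zero at the origin and $o(t)$. It tends to infinity by Proposition~\ref{prop:switch}. The same holds for $\Lambda_\fb$ and hence for $\Lambda$. In particular, $\Lambda$ is subadditive.

\begin{lemma}[Comparison of Herds]\label{lem:compare}\hfill
\begin{compactenum}[(i)]
\item For every $\fg$-herd there is $m$ such that $\bar x_{n-m}\le x_n\le\bar x_{n+m}$ for all large $n$.
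\item If updating is gradual, there is an integer $m^*\geq1$ such that every $\fg$-herd satisfies $x_n\le\bar x_{n+m}$ for all $n\ge0$, where $m=\max\{m^*,\lceil T(x_0)\rceil\}$.
\end{compactenum}
\end{lemma}

\begin{proof}
On $(-\infty,x_-]$, regularity makes $F_\fb$ and $F_\fg$ Lipschitz, with $f_\fb-f_\fg\le\rho$ almost everywhere. So $\phi_\fg$ is Lipschitz near $\beta$, and almost everywhere there
\[
\phi_\fg'(x)=1+\frac{f_\fg(-x)}{1-F_\fg(-x)}-\frac{f_\fb(-x)}{1-F_\fb(-x)}\ge1-\rho-O(F_\fb(-x)).
\]
Hence $\phi_\fg$ is nondecreasing on $[x^*,\beta)$ for some $x^*\in(0,\beta)$.

For (i), pick $j$ with $x_j,\bar x_j\ge x^*$. Then pick $m$ with $x_j\le\bar x_{j+m}$ and $\bar x_j\le x_{j+m}$. Iterating $\phi_\fg$ preserves both inequalities.

For (ii), the maximum of the continuous map $\phi_\fg$ on $[0,x^*]$ is less than $\beta$, so it is at most $\bar x_{m^*}$ for some $m^*\ge1$. If $j\ge m^*$ and $0\le x\le\bar x_j$, then $\phi_\fg(x)\le\bar x_{j+1}$. This follows from the choice of $m^*$ when $x\le x^*$, and from monotonicity otherwise. By \eqref{eq:clock}, $T(\bar x_m)\ge m\ge T(x_0)$, so $x_0\le\bar x_m$. The claim follows by induction.
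\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
(i) It remains to compare $\Lambda_\fg$ with $I_\fg$. The function $G(s)=\Prob_0[\ell<0,\ T(-\ell)>s]$ is nonincreasing, and $I_\fg(t)=\int_0^tG$. By \eqref{eq:Lambda}, $\Lambda_\fg(t)\sim\sum_{n<t}G(T(\bar x_n))$. Fix $b>1/(1-\rho)$. By \eqref{eq:clock}, $n\le T(\bar x_n)\le bn$ for large $n$. The claim follows, since
\[
\sum_{n<t}G(n)\le1+I_\fg(t),\qquad \sum_{n<t}G(bn)\ge\frac{I_\fg(bt)}{b}\ge\frac{I_\fg(t)}{b}.
\]

(ii) Fix an action sequence $h$ that is eventually equal to $a$, and let $h^t$ be its prefix of length $t$. By Lemma~\ref{lem:compare}(i) and \eqref{eq:Lambda},
\begin{equation}\label{eq:path}
-\log\Prob_0[h^t]=\Lambda_a(t)+O(1),
\end{equation}
where the constant depends on $h$. By Lemma~\ref{lem:rare}, $\Prob_1[h^t]$ has a positive limit. Such sequences carry all of $\Prob_1$, so Bayes' rule gives the claim.

(iii) Let $\alpha$ be smaller than the $\Prob_1$-probability of each of the two constant sequences. Every admissible set then contains both unanimous histories, which gives the lower bound. For the upper bound, choose finitely many eventually constant sequences of total $\Prob_1$-probability at least $1-\alpha$, and apply \eqref{eq:path} to their prefixes.

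(iv) Summing over histories $h$ of length $t$, we have
\begin{equation}\label{eq:bayes}
e_t=\sum_h\min\{\gamma\Prob_1[h],\,(1-\gamma)\Prob_0[h]\}.
\end{equation}
The unanimous histories alone give $e_t\ge c\,\ee^{-\Lambda(t)}$ for some $c>0$.

For the upper bound, split the action sequence into maximal runs of identical actions. Let $1=t_1<t_2<\cdots$ be their starting dates, with $t_i=\infty$ if there is no $i$th run. Put
\[
Y_i=1+|r_{t_i}|,\qquad K_t=\sum_{i:\,t_i\le t}Y_i,\qquad K_\infty=\lim_{t\to\infty}K_t .
\]
Let $\mathcal G_i$ be the information in the actions up to and including date $t_i$.

\emph{Step 1: the informative source.} Condition on $\mathcal G_i$, with $t_i<\infty$. By Lemma~\ref{lem:rare}, $t_{i+1}<\infty$ has probability at most $1-\kappa$. Applying the lemma at the first point of the run at which $|r|\ge x$ shows that $\{t_{i+1}<\infty,\ |r_{t_{i+1}}|\ge x\}$ has probability at most $2\ee^{-x}$. For $0<\lambda<1$, integration gives
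\[
\E_1\bigl[\ee^{\lambda Y_{i+1}};\,t_{i+1}<\infty\mid\mathcal G_i\bigr]\le\ee^\lambda\Bigl(1-\kappa+\frac{2\lambda}{1-\lambda}\Bigr)=:\zeta .
\]
Fix $\lambda$ so small that $\zeta<1$. Summing over the number of runs gives $\E_1[\ee^{\lambda K_\infty}]\le\ee^\lambda/(1-\zeta)$.

Let $k=\lceil\Lambda(t)/\lambda\rceil$, and note that $k=o(t)$. The observer guesses $\omega=1$ exactly when $K_t\le k$. By Markov's inequality, $\Prob_1[K_t>k]=O(\ee^{-\Lambda(t)})$.

\emph{Step 2: one run under noise.} Under $\Prob_0$, all run lengths $N_i=t_{i+1}-t_i$ are almost surely finite. Let $m_i=\max\{m^*,\lceil T(r_{t_i+1})\rceil\}$, with $m^*$ large enough for both actions. A run of $\fg$ starts at $r_{t_i}\le0$, and a run of $\fb$ at $r_{t_i}\ge0$. So gradual updating gives $m_i\le C_1Y_i$ for a constant $C_1$.

Let $a$ be the action of run $i$. By Lemma~\ref{lem:compare}(ii) and \eqref{eq:Lambda}, for $n\ge1$,
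\[
\Prob_0[N_i\ge n\mid\mathcal G_i]\le\ee^{\Lambda_a(m_i)-\Lambda_a(m_i+n-1)}\le\ee^{\Lambda_a(m_i)-\Lambda(n)} .
\]
Hence $Z_i=\Lambda(N_i)-\Lambda_a(m_i)$, which is $\mathcal G_{i+1}$-measurable, satisfies $\Prob_0[Z_i\ge z\mid\mathcal G_i]\le\ee^{-z}$.

Fix $\eps\in(0,1)$ and let $M=2\log(1/\eps)$. Integrating the tail bound,
\begin{equation}\label{eq:mgf}
\E_0\bigl[\ee^{(1-\eps)(Z_i-M)^+}\mid\mathcal G_i\bigr]\le1+\ee^{-M}/\eps\le\ee^\eps .
\end{equation}

\emph{Step 3: adding up the runs.} Choose $C_2$ such that $\Lambda_a(m)\le\eps m+C_2$ for all $m$ and both actions. Then choose $n_0$ such that $\eps\Lambda(n_0)\ge M+C_2$. Neither depends on $t$. Call run $i$ \emph{long} if $N_i\ge n_0$. A long run satisfies
\[
(1-\eps)\Lambda(N_i)\le\Lambda(N_i)-M-C_2\le(Z_i-M)^++\eps m_i .
\]
Suppose that $K_t\le k$. Then at most $k$ runs start by date $t$, their lengths sum to at least $t$, and their $m_i$ sum to at most $C_1k$. The long ones have total length at least $t-kn_0$. For large $t$, subadditivity and concavity show that their values $\Lambda(N_i)$ sum to at least $\Lambda(t-kn_0)\ge(1-kn_0/t)\Lambda(t)$. Therefore $K_t\le k$ implies
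\[
\sum_{i=1}^k(Z_i-M)^+\ge(1-\eps)\Bigl(1-\frac{kn_0}{t}\Bigr)\Lambda(t)-\eps C_1k .
\]
By \eqref{eq:mgf} and Markov's inequality,
\[
-\log\Prob_0[K_t\le k]\ge(1-\eps)^2\Bigl(1-\frac{kn_0}{t}\Bigr)\Lambda(t)-\eps(1+C_1)k .
\]
Divide by $\Lambda(t)$ and use $k/t\to0$ and $k/\Lambda(t)\to1/\lambda$. Since $\lambda$ and $C_1$ do not depend on $\eps$, letting $\eps\to0$ gives $\Prob_0[K_t\le k]\le\ee^{-(1-o(1))\Lambda(t)}$. Together with Step~1, this proves the upper bound on $e_t$.
\end{proof}

\section{Gaussian and Other Private Signals}\label{app:families}

We first check gradual updating for the families named in the text. We treat $\phi_\fg$, as the argument for $\phi_\fb$ is the same.

Suppose that $f_\fg$, and hence $f_\fb$, is log-concave, and that both tend to zero at the ends of the support. This covers Gaussian signals and Example~\ref{ex:bounded}. The source is regular with every $\rho\in(0,1)$. By log-concavity, the law of $r+\ell$ conditional on $r+\ell>0$ increases with $r$ in the likelihood-ratio order. So $\phi_\fg$ is nondecreasing by \eqref{eq:overturn}. If $\beta<\infty$, then $\phi_\fg(\beta-\eps)=\beta-\eps+o(\eps)<\beta$ for small $\eps$. Thus $\phi_\fg$ maps $X$ into $[0,\beta)$, and $T(\phi_\fg(r))\le T(\phi_\fg(0))$ for $r\le0$. So updating is gradual and the source is cascade-free.

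For unbounded signals, \eqref{eq:overturn} gives, for every $c>0$,
\[
\phi_\fg(-x)\le c-\log\Prob_{1,\fg}[\ell\le x+c\mid\ell>x].
\]
If $1-F_\fg(x)$ is of exact order $\ee^{-px}$, the right side is bounded for a large fixed $c$. If $f_\fg(x)$ and $f_\fb(-x)$ are each of the exact order of a power of $x$, then $\phi_\fg(-x)\le\log x+O(1)$ and $T$ grows polynomially. In both cases $T(\phi_\fg(-x))=O(1+x)$.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
In both cases $L$ and $R$ are bounded away from zero, so learning holds and \eqref{eq:formula} applies. Here $\ell=2s/\sigma^2$. With $z=\sigma r/2-1/\sigma$, we have $\Delta(-r)\sim F_\fb(-r)=\Phi(-z)$ as $r\to\infty$. Since $1/\Phi(-z)\sim\sqrt{2\pi}\,z\ee^{z^2/2}$,
\[
T(r)\sim\frac{\sqrt{8\pi}}{\sigma}\,\ee^{z^2/2}.
\]
So the solution $r(t)>0$ of $T(r)=t$ has $z=z_t+o(1/z_t)$.

In case (i), the function $G$ from the proof of Theorem~\ref{thm:speed} satisfies
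\[
G(t)=F_0(-r(t))\sim\Phi\bigl(-(\sigma z_t+1+m_0)/\tau\bigr).
\]
This is regularly varying with index $-\sigma^2/\tau^2>-1$. By Karamata's theorem, $I_\fg(t)\sim tG(t)/(1-\sigma^2/\tau^2)$. For $I_\fb$, replace $m_0$ by $-m_0$.

In case (ii), $F_0(-y)/\Delta(-y)\to1/2$. Therefore
\[
I_\fb(t)=I_\fg(t)=\int_0^{r(t)}\frac{F_0(-y)}{\Delta(-y)}\,dy\sim\frac{r(t)}2\sim\frac{\sqrt{2\log t}}{\sigma}.\qedhere
\]
\end{proof}

\section{Counterexamples}

We take the signal to be $\ell$ itself. Any two distinct probability laws with $dF_\fg=\ee^x\,dF_\fb$ then define an informative source.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the positive half-line.} In both models and for $x>0$, let
\[
f_\fg(x)=\tfrac34\ee^{-x},\qquad f_\fb(x)=\tfrac34\ee^{-2x},\qquad f_0(x)=\tfrac12\ee^{-x}.
\]
Then $R=2/3$, so every $\fb$-herd ends under noise by Lemma~\ref{lem:herd}(ii). Also $\phi_\fg(r)=\log2$ for all $r\le0$. So every run of $\fg$ follows the single orbit $x_0=\log2$, $x_{n+1}=\phi_\fg(x_n)$. By Proposition~\ref{prop:switch}, learning holds if and only if $\sum_nF_0(-x_n)=\infty$.

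\emph{Step 2: blocks.} It remains to specify the laws of $y=-\ell$ on $(0,\infty)$. The measure $\nu$ induced by $F_\fb$ must have mass $5/8$ and satisfy $\int\ee^{-y}\,d\nu=1/4$.

A \emph{block of type $(p,q)$} is a measure of mass $p$ against which $\ee^{-y}$ integrates to $q$, and whose density is continuous, supported on a compact interval and symmetric about its center. Any such shape can be scaled and translated to have type $(p,q)$. If its half-width is $\eta$, its center then differs from $\log(p/q)$ by at most $\log\cosh\eta\le\eta^2/2$.

We will choose positive pairs $(V_k,W_k)$ that decrease to zero, and let block $k\ge0$ have type $(V_k-V_{k+1},W_k-W_{k+1})$. The blocks will be disjoint and ordered from left to right. Those with $k\ge1$ are common to the two models.
\begin{compactitem}
\item In $A$, $(V_0,W_0)=(5/8,1/4)$, and $\nu$ is the sum of the blocks.
\item In $B$, $(V_0,W_0)=(1/2,1/6)$, and $\nu$ also has a block of type $(1/8,1/12)$ inside $(0,\log2)$.
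\end{compactitem}
In the gap just before block $k$, we have $F_\fb(-y)=V_k$ and $F_\fg(-y)=W_k$. There $\phi_\fg$ is translation by
\[
d_k=\log\frac{1-W_k}{1-V_k}.
\]
Since $V_0/W_0$ is $5/2$ or $3$, for small $V_1$ we can place block $0$ inside $(\log\frac73,\log\frac{10}3)$. The orbit jumps over it, from $\log 2$ to $y_0^A=\log4$ in $A$ and to $y_0^B=\log\frac{10}3$ in $B$.

\emph{Step 3: the recursion.} For $k\ge1$ we choose $d_k>0$ and $c_k>1$, and set
\[
V_k=\frac{\ee^{d_k}-1}{\ee^{d_k}-\ee^{-c_k}},\qquad W_k=\ee^{-c_k}V_k .
\]
These values yield the step $d_k$, and they tend to zero with $d_k$, uniformly in $c_k>1$. Put $\eps_k=1/(k+10)$. Given $y_{k-1}^B<y_{k-1}^A$, proceed as follows.
\begin{compactitem}
\item If $k$ is odd, choose a small $d_k$ with $y^A_{k-1}-y^B_{k-1}\in(\mathbb N+\eps_k)d_k$. Then choose $c_k>y_{k-1}^A+1$ with $c_k-y_{k-1}^A\in(\mathbb N+\frac12)d_k$. Set $y_k^A=c_k+d_k/2$ and $y_k^B=y_k^A-\eps_kd_k$.
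\item If $k$ is even, choose a small $d_k<(y^A_{k-1}-y^B_{k-1})/4$. Then choose $c_k$ within $d_k$ of $(y^A_{k-1}+y^B_{k-1})/2$, with $c_k-y_{k-1}^B\in(\mathbb N+\frac12)d_k$. Set $y_k^B=c_k+d_k/2$ and $y_k^A=y_{k-1}^A$.
\end{compactitem}
In both cases $y_k^B<y_k^A$, and $d_k$ can be arbitrarily small given the earlier choices. We require $d_k<\eps_k$ and $V_k<\eps_kW_{k-1}$. We also take $d_{k+1}$ so small that
\[
\Bigl|\log\frac{V_k-V_{k+1}}{W_k-W_{k+1}}-c_k\Bigr|<\frac{\eps_kd_k}2 .
\]

Give block $k$ half-width $(\frac12-2\eps_k)d_k$ and a maximal height of at most $1+\eps_k$ times its average height. Its center is less than $\eps_kd_k$ away from $c_k$. So its support lies in the open interval of radius $(\frac12-\eps_k)d_k$ around $c_k$, which is between $y_{k-1}^B$ and $y_k^B$. The blocks are therefore ordered as promised.

The orbits now behave as follows, by induction. For odd $k$, the orbit of each model $j\in\{A,B\}$ advances from $y^j_{k-1}$ in steps $d_k$ and jumps over block $k$ to $y_k^j$. For even $k$, the orbit of $B$ does the same, while that of $A$ is already beyond block $k$.

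Since $c_k\to\infty$ and $d_k\to0$, we have $V_k/d_k\to1$. Also $V_{k+1}/V_k\to0$. So the maximal height of block $k$ tends to one, which gives (ii).

\emph{Step 4: the noise.} Let $n_k^j$ be the number of points of the orbit of model $j$ to the left of block $k$. For even $k$, $n_k^A=n_{k-1}^A$ does not depend on $d_k$, whereas $n_k^B\to\infty$ as $d_k\to0$. In Step~3 we may therefore also require $n_k^B\ge2^kn_k^A$ for even $k$.

Under noise, give the support of block $k\ge1$ the probability $p_k=2^{-k-2}/n_k^A$, spread in proportion to $\nu$. Spread the remaining probability $\frac12-\sum_kp_k>0$ in proportion to $\nu$ on $(0,\log\frac{10}3)$. The three laws are mutually absolutely continuous, and (i) holds. In model $j$,
\[
\sum_nF_0(-x_n)=O(1)+\sum_{k\ge1}p_kn_k^j .
\]
This is finite for $A$. For $B$, every term with even $k$ is at least $1/4$. This gives (iii).

\emph{Step 5: a symmetric model.} Take $(V_0,W_0)=(1/2,1/6)$ and an extra block of type $(1/5,2/15)$ inside $(0,\log2)$. Then $F_\fb(0)=7/10$ and $F_\fg(0)=3/10$, so the positive half-line can be defined by symmetry. The orbit of $0$ under $\phi_\fg$ passes through $\log\frac73$ and $\log\frac{35}9$. The orbit of $\log2$ passes through $\log\frac{10}3$.

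Apply Steps~3 and~4 to these two orbits, with $y_0^A=\log\frac{35}9$, $y_0^B=\log\frac{10}3$ and a symmetric $F_0$. The sum along the orbit of $0$ is finite, so learning fails. The sum along the other orbit is infinite. The proof of Lemma~\ref{lem:herd}(i) applies to the orbit of any nonnegative point, so $\int L=\int R=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $\psi$ be a continuous probability density on $\mathbb R$ supported in $[0,1]$. Let $c_1=1$, and let $c_k>c_{k-1}+4$ be chosen below. For $y>0$, set
\[
f_\fg(y)=f_\fb(-y)=\eta\sum_{k\ge1}2^{-k^2}\psi(y-c_k),\qquad f_\fb(y)=f_\fg(-y)=\ee^{-y}f_\fg(y).
\]
The normalizing constant $\eta$ lies in $(1,2)$ for every choice of the $c_k$. Let $F_0=(F_\fg+F_\fb)/2$. Huang's assumptions hold, and $L,R\ge1/2$.

Fix $k\ge2$ and write $b_k=2^{-(k+1)^2}$. Under each of the three laws, an agent follows a herd with probability at least $F_\fg(0)\ge\ee^{-2}/2$. Doing so raises $|r|$ by less than $3$, and by at least $b_k/2$ while $|r|\le c_{k+1}$.

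Consider the sequence that plays $\fb$ until $r<-(c_{k-1}+1)$, and $\fg$ afterwards. At the switch, $|r|\le c_{k-1}+4<c_k$. So the switch reveals that $\ell\ge c_k$, and it has probability at least $2^{-k^2-1}$ under $\Prob_0$ and $\Prob_{1,\fg}$. By \eqref{eq:overturn}, it leaves $r\ge c_k-c_{k-1}-4$. The total number of periods until $r>c_k+1$ is thus bounded in terms of $k$ and $c_{k-1}$ alone. After that, each agent dissents with probability at most $4b_k$ under both laws. By \eqref{eq:bayes},
\[
-\log e_t\le M_k+8b_kt\qquad\text{for all }t,
\]
where $M_k$ depends only on $\gamma$, $k$ and $c_{k-1}$.

Choose $c_k$ so large that $n_k=\lfloor c_k/3\rfloor$ satisfies $b_kn_k\ge M_k$. Along a unanimous history of length $n_k$ we have $|r|\le c_k$, so $\Lambda(n_k)\ge2^{-k^2-1}n_k$. Hence $(-\log e_{n_k})/\Lambda(n_k)\le9\cdot4^{-k}\to0$.
\end{proof}

\end{document}
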